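\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dee}{\mathfrak{d}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\ulim}{u\text{-}\!\lim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Which spaces have the\\ \v{C}ech-Stone remainder of $[0,\infty)$?}
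\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54D40; Secondary 54F05, 54F15, 03E17, 03E35}
\keywords{\v{C}ech-Stone remainder, ordered continuum, dominating number,
local connectedness, Martin's Axiom}

\begin{abstract}
We determine, in $\ZFC$, the paracompact locally connected spaces whose
\v{C}ech-Stone remainder is homeomorphic to that of $\HH=[0,\infty)$.
Up to a compact set they are $\HH$ itself and, if and only if
$\dee=\aleph_1$, the ordered rays of weight~$\aleph_1$.
This replaces a theorem that Dow and Hart proved under $\CH$ by a necessary
and sufficient condition, and answers their question about the long line.

No such criterion exists without local connectedness: there is a metrizable
space $X$ for which $\MA+\cont=\aleph_2$ does not decide whether $X^*$ is
homeomorphic to~$\HH^*$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the extent to which the half line $\HH=[0,\infty)$ is
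determined by its remainder $\HH^*=\beta\HH\setminus\HH$.
By a \emph{ray} we mean a connected ordered space of countable cofinality
that has a minimum and no maximum.
\textsc{Dow} and \textsc{Hart} \cite[Theorem~2.1]{DH} proved that, under
$\CH$, the remainder of every ray of weight at most $\cont$ is homeomorphic
to~$\HH^*$.
For one particular ray, the long line of length $\omega_1\cdot\omega$, they
needed only that the dominating number $\dee$ equals~$\aleph_1$, and they
asked whether that assumption is necessary (their Theorem~4.1 and
Question~4.2).

\medskip
Our main result settles the matter for every ray, with no set-theoretic
hypothesis.
The \emph{tail weight} of a ray $X$ is the least weight of a tail
$[a,\to)$ of~$X$. If this cardinal is $\kappa$ then
\[
X^*\text{ is homeomorphic to }\HH^*
\quad\text{if and only if}\quad
\kappa=\aleph_0\ \text{ or }\ \kappa=\aleph_1=\dee .
\]
Under $\CH$ this gives back the theorem of Dow and Hart.
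It also answers their question affirmatively, and it shows that their other
two examples behave differently from each other: a Suslin ray has
remainder $\HH^*$ exactly when $\dee=\aleph_1$, whereas the
lexicographically ordered set $[0,1)\times[0,1]$ has remainder $\HH^*$
exactly when $\CH$ holds.
The true bound on the tail weight is $\aleph_1$, however large $\cont$
may be.

\smallskip
Next we remove the assumption that $X$ is ordered.
A paracompact locally connected space with remainder $\HH^*$ turns out to be
the union of a compact set and a ray, so the criterion above classifies all
such spaces.

\smallskip
One would like to remove local connectedness too, and so to conclude from
$\dee>\aleph_1$ that $\HH$ is essentially the only paracompact space with
remainder~$\HH^*$.
Our last result is that this cannot be done. There is a counterexample in a
model of $\MA+\cont=\aleph_2$, and it is even separable and metrizable.

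\medskip
Since 1993 these remainders have mostly been studied under $\CH$ or under
forcing axioms.
The saturation arguments available under $\CH$ were generalized by
\textsc{Farah} and \textsc{Shelah} \cite{FS}; see \textsc{Farah} \cite{Fa}
for a recent account, and \textsc{Brian}, \textsc{Dow} and \textsc{Hart}
\cite{BDH} for the solution of the other question in the paper of Dow and
Hart.
In the opposite direction \textsc{Vignati} \cite[Theorem~C]{Vi} proved from
$\OCA+\MA_{\aleph_1}$ that every homeomorphism between remainders of second
countable locally compact spaces is induced by a homeomorphism between
complements of compact sets.
The closest relative of our bound on the weight is a theorem of
\textsc{Golshani} and \textsc{Shelah} \cite{GS}: a dense linear order with
points of cofinality $\omega_1$ and $\omega_2$ and the order of the rationals
have non-isomorphic ultrapowers by every ultrafilter on~$\omega$.
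Cofinalities of points say nothing about first countable rays, so we use a
different invariant: we ask how many continuous functions it takes to
control all others on subcontinua.

\medskip
Section~\ref{sec.prelim} fixes notation and gives a method for building
homeomorphisms out of finite approximations.
Rays are treated in Section~\ref{sec.rays} and locally connected spaces in
Section~\ref{sec.lc}.
The counterexample is in Section~\ref{sec.nonlc}, the only place where we
use model theory or forcing.

\section{Preliminaries}\label{sec.prelim}

All spaces are Tychonoff, and a continuum is a compact connected space.
A \emph{function} on a space is bounded, continuous and real-valued, and we
use the same letter for its \v{C}ech-Stone extension.
We write $\osc(g,C)$ for the diameter of~$g[C]$.
`Almost all' means all but finitely many, and $\dee$ is the least size of a
family in $\omega^\omega$ that is cofinal under eventual domination.

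\subsection{Sequences of continua}

Let $X$ be normal. For closed $F\subseteq X$ the set
$F^*=\cl_{\beta X}F\setminus X$ is a copy of the remainder of~$F$.
The operation $F\mapsto F^*$ preserves finite unions and intersections, and
$F^*$ is empty if and only if $F$ is compact.

For a discrete sequence $\langle C_n\rangle_n$ of continua in $X$ and
$u\in\omega^*$ let
$C_u=\bigcap_{A\in u}\cl_{\beta X}\bigcup_{n\in A}C_n$.
This set contains $\ulim x_n$ whenever $x_n\in C_n$ for all~$n$, and so for
every function $g$ on $X$ we have
\begin{equation}\label{eq.image}
g[C_u]=\bigl[\,\ulim\min g[C_n],\ \ulim\max g[C_n]\,\bigr].
\end{equation}
Hence $C_u$ is a continuum and $\osc(g,C_u)=\ulim\osc(g,C_n)$.
The sets $C_u$ are the fibers of the natural map from $(\bigcup_nC_n)^*$
onto the zero-dimensional space $\omega^*$, so they are the components of
$(\bigcup_nC_n)^*$.

\subsection{The half line}\label{sub.H}

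Let $\II_n=\{n\}\times[0,1]$ and $\MM=\omega\times[0,1]$; the components of
$\MM^*$ are the continua~$\II_u$.
The space $\HH^*$ is a continuum; see \textsc{Hart} \cite{Ha} for this and
much more. We need two simple observations.

First, every proper closed subset $S$ of $\HH^*$ lies in a copy of $\MM^*$
inside~$\HH^*$.
Indeed, some open subset of $\beta\HH$ meets $\HH^*$ and has closure
disjoint from~$S$. It contains intervals $[c_n,d_n]$ with
$c_n<d_n<c_{n+1}$ and $c_n\to\infty$, and then
$S\subseteq(\bigcup_n[d_n,c_{n+1}])^*$.

Second, if $O\subseteq\MM^*$ is open and nonempty then there is an infinite
$A\subseteq\omega$ such that $O$ meets $\II_v$ whenever $A\in v\in\omega^*$.
For this take a closed noncompact $G\subseteq\MM$ with $G^*\subseteq O$ and
let $A=\{n:G\cap\II_n\ne\emptyset\}$.

\subsection{Chains and towers}

A \emph{lattice base} for a compact space $K$ is a base for the closed sets
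that contains $\emptyset$ and $K$ and is closed under finite unions and
intersections.
By the results of \textsc{Wallman} \cite{Wa}, compact spaces that have
order-isomorphic lattice bases are homeomorphic.
Like Dow and Hart, we obtain all our homeomorphisms in this way.

A space $X$ is a \emph{chain} with links $K_n$ if $\{K_n:n\in\omega\}$ is a
locally finite cover of $X$ by continua, each with two distinct marked
points $a_n$ and~$b_n$, such that $K_n\cap K_{n+1}=\{b_n\}=\{a_{n+1}\}$ and
$K_m\cap K_n=\emptyset$ for $|m-n|>1$.
Let $\cL_n$ be a lattice base for $K_n$ that contains $\{a_n\}$
and~$\{b_n\}$. Let $X'$ be a second chain, with corresponding objects
$K_n'$, $a_n'$, $b_n'$ and~$\cL_n'$.

A \emph{finite partial isomorphism} from $\cL_n$ to $\cL_n'$ is a bijection
$F\mapsto F'$ between finite subsets of these lattices that preserves
inclusion in both directions, and for which $a_n\in F\Leftrightarrow
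a_n'\in F'$ and $b_n\in F\Leftrightarrow b_n'\in F'$.
A \emph{matching} is a sequence $p$ in which each $p(n)$ is a finite partial
isomorphism from $\cL_n$ to~$\cL_n'$.
It \emph{captures} $x\in\prod_n\cL_n$ if $x(n)$ is in the domain of $p(n)$
for almost all~$n$, and it captures $y\in\prod_n\cL_n'$ if $y(n)$ is in the
range of $p(n)$ for almost all~$n$.
A \emph{tower} is a transfinite sequence of matchings $p_\alpha$ such that,
whenever $\beta<\alpha$, we have $p_\beta(n)\subseteq p_\alpha(n)$ for
almost all~$n$.

\begin{lemma}\label{lem.tower}
Suppose there is a tower such that each element of $\prod_n\cL_n$ and each
element of $\prod_n\cL_n'$ is captured by one of its terms.
Then $X^*$ and $(X')^*$ are homeomorphic.
\end{lemma}

\begin{proof}
Call $x\in\prod_n\cL_n$ \emph{coherent} if
$b_n\in x(n)\Leftrightarrow a_{n+1}\in x(n+1)$ for almost all~$n$.
In that case the closed set $F_x=\bigcup_nx(n)$ satisfies
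$F_x\cap K_n=x(n)$ for almost all~$n$.
For coherent $x$ and $z$ we have
\begin{equation}\label{eq.incl}
F_x^*\subseteq F_z^*\quad\text{if and only if}\quad
x(n)\subseteq z(n)\text{ for almost all }n.
\end{equation}
Sufficiency is clear. If the condition fails, choose a point of
$x(n)\setminus F_z$ for infinitely many~$n$. These points form a closed
noncompact subset of $F_x$ disjoint from~$F_z$, so
$F_x^*\not\subseteq F_z^*$.

The sets $F_x^*$ with $x$ coherent are closed under finite unions and
intersections. To see that they form a base it suffices to find, for
disjoint closed sets $E,G\subseteq X$, a coherent $x$ with
$E\subseteq F_x\subseteq X\setminus G$.
By compactness there are $z(n)\in\cL_n$ with
$E\cap K_n\subseteq z(n)\subseteq K_n\setminus G$, and
$x(n)=K_n\cap\bigcup_mz(m)$ is as required.
The same remarks apply to~$X'$.

Given $x$, take a term $p$ of the tower that captures it and put
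$x'(n)=p(n)(x(n))$ for almost all~$n$.
Up to finitely many coordinates $x'$ is independent of~$p$, and every
element of $\prod_n\cL_n'$ is of this form.
Moreover $x'$ is coherent if and only if $x$ is.
Any two sequences are captured by a single term of the tower, so by
\eqref{eq.incl} the map $F_x^*\mapsto F_{x'}^*$ is an order isomorphism
between lattice bases of $X^*$ and~$(X')^*$.
\end{proof}

\section{Remainders of rays}\label{sec.rays}

Here we prove the main result.

\begin{theorem}\label{thm.rays}
Let $X$ be a ray of tail weight~$\kappa$.
Then $X^*$ is homeomorphic to $\HH^*$ if and only if $\kappa=\aleph_0$ or
$\kappa=\aleph_1=\dee$.
\end{theorem}

We start with the construction of the homeomorphism.
The reason why $\CH$ can be avoided is that one matching can capture $\cont$
many sequences.

\begin{proof}[Proof of sufficiency]
A ray has the same remainder as its tails, so we assume that $X$ has
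weight~$\kappa$. If $\kappa=\aleph_0$ then $X$ is order-isomorphic to~$\HH$.
Assume $\kappa=\aleph_1=\dee$.

Let $\min X=a_0<a_1<\cdots$ be cofinal in~$X$. We regard $X$ and $\HH$ as
chains with links $[a_n,a_{n+1}]$ and $[n,n+1]$.
Let $D_n$ be a dense subset of $[a_n,a_{n+1}]$ of size at most $\aleph_1$
that contains the end points, and let $D_n'$ be the set of rationals
in~$[n,n+1]$. Both sets are densely ordered, and we treat them as disjoint.
Let $\cL_n$ and $\cL_n'$ consist of the finite unions of closed intervals,
possibly degenerate, with end points in $D_n$ and $D_n'$ respectively.

Call $S$ a \emph{grid} if $S(n)$ is a finite subset of $D_n\cup D_n'$ for
each~$n$. We claim that there are grids $S_\alpha$, for $\alpha<\omega_1$,
such that for every grid $S$ there is an $\alpha$ with
$S(n)\subseteq S_\alpha(n)$ for almost all~$n$.
Write $D_n\cup D_n'=\{d(n,\xi):\xi<\omega_1\}$ and fix surjections
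$e_\gamma\colon\omega\to\gamma$ for $0<\gamma<\omega_1$.
A grid involves only countably many indices~$\xi$, so it is contained in one
of the form
\[
n\mapsto\{d(n,e_\gamma(i)):i\le\varphi(n)\},\qquad \varphi\in\omega^\omega .
\]
Letting $\varphi$ range over a dominating family of size $\aleph_1$ proves
the claim.

By recursion on $\alpha<\omega_1$ we choose, for every $n$, an order
isomorphism $s_\alpha(n)$ between finite subsets of $D_n$ and $D_n'$ such
that
\begin{enumerate}
\item $s_\alpha(n)$ sends $a_n$ to $n$ and $a_{n+1}$ to $n+1$;
\item every point of $S_\alpha(n)$ is in the domain or the range of
      $s_\alpha(n)$;
\item if $\beta<\alpha$ then $s_\beta(n)\subseteq s_\alpha(n)$ for almost
      all~$n$.
\end{enumerate}
As the orders are dense, a sequence that satisfies (1) and (3) can be
enlarged to satisfy (2) as well. So only limit stages need comment.
Let $\langle\alpha_k\rangle_k$ increase to~$\alpha$, and choose
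$0=n_0<n_1<\cdots$ such that $s_{\alpha_i}(n)\subseteq s_{\alpha_k}(n)$
whenever $i\le k$ and $n\ge n_k$.
The sequence that agrees with $s_{\alpha_k}$ on $[n_k,n_{k+1})$ for every
$k$ satisfies (1) and~(3).

Let $p_\alpha(n)$ send each union of closed intervals with end points in the
domain of $s_\alpha(n)$ to the corresponding union in~$[n,n+1]$.
The $p_\alpha$ form a tower. The end points that occur in an element of
$\prod_n\cL_n$ or $\prod_n\cL_n'$ form a grid, so that element is captured.
Now apply Lemma~\ref{lem.tower}.
\end{proof}

For the converse we compare functions by the continua on which they are
constant. In $\MM^*$ this comparison is governed by $\omega^\omega$, through
the functions
\[
c_\psi(n,x)=\cos\bigl(2\pi\psi(n)x\bigr),\qquad\psi\in\omega^\omega .
\]

\begin{lemma}\label{lem.modulus}
For every function $g$ on $\MM^*$ there is a $\varphi\in\omega^\omega$ with
the following property. If $v\in\omega^*$ and
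$\{n:\varphi(n)\le\psi(n)\}\in v$, then $g$ is constant on every
subcontinuum of\/ $\II_v$ on which $c_\psi$ is constant.
\end{lemma}

We call such a $\varphi$ a \emph{modulus} for~$g$.

\begin{proof}
Extend $g$ over $\beta\MM$. Choose $\varphi(n)\ge1$ such that $g$ has
oscillation at most $2^{-n}$ on each subinterval of $\II_n$ of length at
most $1/\varphi(n)$.
Suppose that $A=\{n:\varphi(n)\le\psi(n)\}$ belongs to $v$ and that $c_\psi$
has the constant value $t$ on the continuum $C\subseteq\II_v$. Put
\[
F=\{(n,x)\in\MM: n\in A\text{ and }|c_\psi(n,x)-t|\le\tfrac12\}.
\]
Then $C\subseteq F^*$.
For $n\in A$ the set $F\cap\II_n$ has finitely many components. They are
shorter than $1/\psi(n)$, because $c_\psi$ maps every interval of that length
in $\II_n$ onto~$[-1,1]$.

Define $h$ on $F$ by giving it, on each component, the value of $g$ at the
left end point of that component. Then $h-g$ tends to $0$ at infinity, so
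$h=g$ on~$F^*$.
As $F$ is the topological sum of its components, $h$ factors through a map of
$F$ to the discrete space~$\omega$. Its extension to $\beta F$ therefore
factors through $\beta\omega$, and so it is constant on the connected
set~$C$.
\end{proof}

The next lemma produces many functions that are not easily controlled.
Its core is a quantitative form of the fact that light maps do not lower the
weight of locally connected compact spaces, see \textsc{Marde\v{s}i\'c}
\cite{Ma}.

\begin{lemma}\label{lem.many}
Let $\lambda$ be an infinite cardinal and let $Y=\bigoplus_nJ_n$, where each
$J_n$ is a locally connected continuum of weight larger than~$\lambda$.
There are functions $g_\alpha$ on~$Y^*$, for $\alpha<\lambda^+$, with the
following property.
For every family $\cF$ of at most $\lambda$ functions on $Y^*$ there is an
$\alpha$ such that every $J_u$ contains a continuum on which all members of
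$\cF$ are constant and $g_\alpha$ is not.
\end{lemma}

\begin{proof}
No family of at most $\lambda$ functions separates the points of~$J_n$.
So we can recursively choose $g_\alpha\colon Y\to[0,1]$ such that, for each
$n$, the function $g_\alpha$ takes the values $0$ and $1$ at two points of
$J_n$ that no earlier $g_\beta$ separates. Thus
\begin{equation}\label{eq.sep}
\max_{x\in J_n}|g_\alpha(x)-g_\beta(x)|\ge\tfrac12
\qquad(\beta<\alpha<\lambda^+,\ n\in\omega).
\end{equation}

Let $\cF$ be given and extend its members over~$\beta Y$.
Call $\alpha$ \emph{$n$-exceptional} if $\osc(g_\alpha,C)<\frac14$ for every
continuum $C\subseteq J_n$ on which all members of $\cF$ are constant.
We show that, for fixed~$n$, at most $\lambda$ ordinals are $n$-exceptional.

Consider $J_n$ and the finite intersections of sets
$\{x\in J_n:q<f(x)<r\}$, with $f\in\cF$ and $q$, $r$ rational.
These sets are open and $\sigma$-compact. Their components are open, so each
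of them has only countably many components.
The family $\cU$ of all these components thus has size at most~$\lambda$.
For $x\in J_n$ the members of $\cU$ that contain $x$ are directed downward.
The intersection of their closures is therefore a continuum, and every
member of $\cF$ is constant on it.

If $\alpha$ is $n$-exceptional it follows by compactness that every
$x\in J_n$ lies in some $U\in\cU$ with $\osc(g_\alpha,U)<\frac14$.
Hence there are a finite cover $U_0,\dots,U_k$ of $J_n$ by members of $\cU$
and rationals $r_0,\dots,r_k$ such that $|g_\alpha-r_i|<\frac18$ on~$U_i$.
By \eqref{eq.sep} the same cover and the same rationals cannot serve two
different ordinals. This gives the bound~$\lambda$.

So some $\alpha<\lambda^+$ is $n$-exceptional for no~$n$.
Choose continua $C_n\subseteq J_n$ on which all members of $\cF$ are constant
and with $\osc(g_\alpha,C_n)\ge\frac14$.
By \eqref{eq.image} the continua $C_u\subseteq J_u$ are as required.
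\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm.rays}]
Assume that $X^*$ is homeomorphic to $\HH^*$ and that $\kappa$ is
uncountable. We show that $\kappa\le\dee\le\aleph_1$.

Let $\lambda<\kappa$ be infinite.
Every tail of $X$ is a countable union of bounded relatively open intervals,
so it contains a closed bounded interval of weight larger than~$\lambda$.
Choose a cofinal sequence of such intervals $J_n$, with
$\max J_n<\min J_{n+1}$, and let $Y=\bigcup_nJ_n$.
Taking a point from each gap between these intervals shows that
$Y^*\ne X^*$. Taking a point from the interior of each $J_n$ shows that
$(\cl(X\setminus Y))^*\ne X^*$, so $Y^*$ has nonempty interior in~$X^*$.
By \ref{sub.H} we may therefore identify $Y^*$ with a closed subset of
$\MM^*$ that has nonempty interior.
Each continuum $J_u$ is then contained in some~$\II_v$. Again
by~\ref{sub.H}, there is an infinite $A\subseteq\omega$ such that each
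$\II_v$ with $A\in v$ meets $Y^*$, and hence contains some~$J_u$.
Take the functions $g_\alpha$ of Lemma~\ref{lem.many}, extend them over
$\MM^*$, and let $\varphi_\alpha$ be a modulus for~$g_\alpha$.

\smallskip
To see that $\dee\le\aleph_1$ we use this with $\lambda=\aleph_0$.
Given $\psi\in\omega^\omega$, let $\alpha<\omega_1$ be provided by
Lemma~\ref{lem.many} for $\cF=\{c_\psi\restr Y^*\}$.
If $A\in v\in\omega^*$ then $\II_v$ contains a continuum on which $c_\psi$ is
constant and $g_\alpha$ is not, and so
$\{n:\varphi_\alpha(n)\le\psi(n)\}\notin v$.
As this holds for all such~$v$, we have $\psi(n)<\varphi_\alpha(n)$ for
almost all $n\in A$.
Thus $\{\varphi_\alpha\restr A:\alpha<\omega_1\}$ is a dominating family
in~$\omega^A$.

\smallskip
Suppose now that $\kappa>\dee$, and take $\lambda=\dee$.
Let $\Psi$ be a dominating family of size $\dee$ and apply
Lemma~\ref{lem.many} to $\{c_\psi\restr Y^*:\psi\in\Psi\}$.
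We get an $\alpha$ and a continuum, contained in some $\II_v$, on which all
these functions are constant and $g_\alpha$ is not.
Since some $\psi\in\Psi$ dominates the modulus $\varphi_\alpha$, this is a
contradiction.
\end{proof}

\begin{corollary}\label{cor.examples}
Each of the following statements is equivalent to $\dee=\aleph_1$.
\begin{enumerate}
\item Every ray of weight at most $\aleph_1$ has remainder $\HH^*$.
\item Some ray without a metrizable tail has remainder $\HH^*$.
\item The long line of length $\omega_1\cdot\omega$ has remainder $\HH^*$.
\end{enumerate}
Each of the following statements is equivalent to $\CH$.
\begin{enumerate}\setcounter{enumi}{3}
\item Every ray of weight at most $\cont$ has remainder $\HH^*$.
\item The lexicographically ordered set $[0,1)\times[0,1]$ has remainder
      $\HH^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
The rays in (3) and (5) have tail weight $\aleph_1$ and $\cont$ respectively,
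and a ray is metrizable if and only if its weight is countable.
\end{proof}

The equivalence of (3) and $\dee=\aleph_1$ answers Question~4.2 of
\textsc{Dow} and \textsc{Hart} \cite{DH}.
A Suslin ray, that is, a ccc ray without a separable tail, has tail
weight~$\aleph_1$ and so behaves exactly like the long line.

\section{Locally connected spaces}\label{sec.lc}

We now show that, in the presence of local connectedness, the order can be
recovered from the remainder.

\begin{theorem}\label{thm.lc}
Let $X$ be paracompact and locally connected.
Then $X^*$ is homeomorphic to $\HH^*$ if and only if $X$ is the union of a
compact set and a closed subspace $R$ such that
\begin{enumerate}
\item $R$ is homeomorphic to $\HH$, or
\item $R$ is homeomorphic to a ray of weight $\aleph_1$, and $\dee=\aleph_1$.
\end{enumerate}
\end{theorem}

This should be compared with the theorem of \textsc{Bankston} \cite{Ba} that
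a locally connected metrizable compactum that is co-elementarily equivalent
to an arc is an arc.

By a \emph{triod} we mean three continua that have a point in common, none
of which is contained in the union of the other two.
That $\HH^*$ is atriodic is well known; we include a proof of the form that
we need.

\begin{lemma}\label{lem.triod}
There is no triod in $\HH^*$.
\end{lemma}

\begin{proof}
Suppose $A_0,A_1,A_2$ is a triod with common point~$p$.
Below, $\{i,j,k\}=\{0,1,2\}$.
Take $x_i\in A_i\setminus(A_j\cup A_k)$ and pairwise disjoint closed sets
$N_i\subseteq\HH$ with $x_i\in N_i^*$ and
$N_i^*\cap(A_j\cup A_k)=\emptyset$.
Let $O_i$ be the union of those components of $\HH\setminus(N_j\cup N_k)$
that meet~$N_i$. This set is open, it contains~$N_i$, and
$\bd O_i\subseteq N_j\cup N_k$.

No point $t$ lies in all three~$O_i$. For otherwise there are $t_i\in N_i$
such that the closed interval between $t$ and $t_i$ misses $N_j\cup N_k$,
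which is impossible as two of the $t_i$ lie on the same side of~$t$.
So $p\in(\HH\setminus O_i)^*$ for some~$i$.
Now $A_i$ is covered by $(\cl O_i)^*$ and $(\HH\setminus O_i)^*$, meets both,
and misses their intersection $(\bd O_i)^*$.
This contradicts the connectedness of~$A_i$.
\end{proof}

We shall use two standard facts.
In a connected, locally connected and locally compact space every compact
set lies in the interior of a continuum.
And a continuum in which all points other than two given points $a$ and $b$
are cut points is an ordered space with end points $a$ and~$b$; see
\textsc{Hocking} and \textsc{Young} \cite[Chapter~2]{HY}.

\begin{proof}[Proof of Theorem~\ref{thm.lc}]
If $X$ is the union of a compact set and a closed set $R$ then $X^*=R^*$.
By Theorem~\ref{thm.rays} it therefore suffices to show that if $X^*$ is
homeomorphic to $\HH^*$ then $X$ is the union of a compact set and a closed
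ray; we can then take for $R$ a tail of least weight.

As $X^*$ is compact and nonempty, $X$ is locally compact and not compact.
As $X^*$ is connected, $X$ cannot be split into two noncompact clopen sets.
So $X$ has finitely many components and exactly one of them is not compact.
We may thus assume that $X$ is connected. Being paracompact and locally
compact, it is then $\sigma$-compact.

\smallskip\noindent
\emph{Step 1. There is a nonempty compact set $K$ such that every continuum
in $X\setminus K$ has at most two boundary points in~$X$.}

Suppose there are triods outside every compact set. Then there are triods
$A_{0,n},A_{1,n},A_{2,n}$ whose unions form a discrete sequence.
For $u\in\omega^*$ the continua $A_{0,u},A_{1,u},A_{2,u}$ have a common
point. If $x_n\in A_{i,n}\setminus(A_{j,n}\cup A_{k,n})$ then, by normality,
$\ulim x_n\in A_{i,u}\setminus(A_{j,u}\cup A_{k,u})$.
This contradicts Lemma~\ref{lem.triod}.
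So take $K$ such that $X\setminus K$ contains no triod.
If a continuum $C\subseteq X\setminus K$ had three boundary points, we could
give them disjoint neighbourhoods $N_0,N_1,N_2$ in $X\setminus K$ that are
continua, and the sets $C\cup N_i$ would form a triod.

\smallskip\noindent
\emph{Step 2. Some component $U$ of $X\setminus K$ has compact complement.}

Let $Z$ be a compact neighbourhood of~$K$. Every component of $X\setminus K$
is open and has a boundary point in~$K$, so it is contained in $Z$ or it
meets~$\bd Z$. Only finitely many components meet the compact set~$\bd Z$,
and so one of them, $U$, has noncompact closure.
As $\bd U$ is compact, $X^*$ is the disjoint union of $(\cl U)^*$ and
$(X\setminus U)^*$. The latter set must be empty.

\smallskip\noindent
\emph{Step 3. Every compact set $Z$ is contained in a compact set with
exactly one boundary point.}

We may assume $X\setminus U\subseteq\Int Z$. Take a continuum $C\subseteq U$
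with $\bd Z\subseteq\Int C$.
The set $Z\setminus C$ is open and nonempty, so it has a boundary point, and
this point lies in $Z\cap\bd C$.
The boundary of $Z\cup C$ is nonempty too. It is contained in
$(\bd C)\setminus Z$, because $Z\subseteq\Int Z\cup\Int C$.
By Step~1 it consists of one point.

\smallskip\noindent
\emph{Step 4. The ray.}

Cover $X$ by compact sets $Z_n$ with $X\setminus U\subseteq\Int Z_0$,
$Z_n\subseteq\Int Z_{n+1}$ and $\bd Z_n=\{b_n\}$.
Put $Q_n=Z_{n+1}\setminus\Int Z_n$.
Collapsing $Z_n$ to $b_n$ and $X\setminus\Int Z_{n+1}$ to $b_{n+1}$ retracts
$X$ onto~$Q_n$, so $Q_n$ is a locally connected continuum.
Both $b_n$ and $b_{n+1}$ are in the closure of $X\setminus Q_n$; for $b_n$
this is because $\Int Z_n$ must have a boundary point.

Suppose that $Q_n\setminus\{x\}$ is connected for some
$x\in Q_n\setminus\{b_n,b_{n+1}\}$.
Then there is a continuum $C\subseteq Q_n\setminus\{x\}$ that contains $b_n$
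and $b_{n+1}$ in its interior relative to~$Q_n$.
As $C\neq Q_n$ it has a boundary point relative to~$Q_n$. Together with
$b_n$ and $b_{n+1}$ this gives $C$ three boundary points in~$X$, contrary to
Step~1.

So each $Q_n$ is an ordered continuum with end points $b_n$ and~$b_{n+1}$,
and $X\setminus\Int Z_0=\bigcup_nQ_n$ is a closed ray.
\end{proof}

\section{A space that is not locally connected}\label{sec.nonlc}

Under $\CH$ there are $\sigma$-compact spaces with remainder $\HH^*$ that
are far from locally connected; one appears in the proof of Theorem~3.2 of
\textsc{Dow} and \textsc{Hart} \cite{DH}.
Theorem~\ref{thm.lc} might suggest that such spaces disappear when
$\dee>\aleph_1$. They need not.

\begin{theorem}\label{thm.nonlc}
There is a connected, locally compact, separable metrizable space $X$, in
which no compact set has a locally connected complement, such that the
statement `$X^*$ is homeomorphic to $\HH^*$' is independent of
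$\ZFC+\MA+\cont=\aleph_2$, provided $\ZFC$ is consistent.
\end{theorem}

\subsection{The space}

The links of $X$ will be copies of a continuum of the kind found by
\textsc{Gurevi\v{c}} \cite{Gu}.
Let $\cL'$ be the lattice of finite unions of closed intervals in $[0,1]$,
possibly degenerate, with rational end points. We view it as a structure for
the language with the relation $\subseteq$ and constants for $\{0\}$
and~$\{1\}$.
By the compactness theorem there is a countable structure~$\cL$,
elementarily equivalent to~$\cL'$, with elements $A$, $B$ and $E$ such that
$A\wedge E=0$, $B\vee E=1$ and, for every $k\ge1$, the element $B$ is the
join of $k$ pairwise disjoint elements that all meet~$A$.

Like $\cL'$, the lattice $\cL$ is distributive, disjunctive, normal and
connected, for these properties are first-order.
So its Wallman space $K$ is a metrizable continuum that has $\cL$ as a
lattice base. The two constants are atoms, so they mark two points of~$K$.
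The continuum $K$ is not locally connected. If it were, the compact set
$A\subseteq\Int B$ would be covered by some finite number $k$ of connected
subsets of~$B$, and $B$ could not be split into $k+1$ disjoint closed sets
that all meet~$A$.

Let $X$ be the chain all of whose links are copies of~$K$.
The complement of a compact subset of $X$ retracts onto a link, so it is not
locally connected.
By the theorem of \textsc{Vignati} \cite{Vi} stated in the introduction,
$\OCA+\MA_{\aleph_1}$ implies that $X^*$ and $\HH^*$ are not homeomorphic.
Since $\OCA+\MA+\cont=\aleph_2$ is relatively consistent, see
\textsc{Todor\v{c}evi\'c} \cite{To}, this proves half of
Theorem~\ref{thm.nonlc}.

For the other half we force $\MA$ together with a tower as in
Lemma~\ref{lem.tower}, where $\HH$ is a chain of copies of $[0,1]$ with
lattice base~$\cL'$.
Coherent approximations were used to obtain nontrivial autohomeomorphisms of
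$\omega^*$ in models of $\MA+\neg\CH$ by \textsc{Veli\v{c}kovi\'c}
\cite{Ve} and by \textsc{Shelah} and \textsc{Stepr\=ans} \cite{SS}.
Our proof of the chain condition, which decides the coordinates of a
condition from the top down, is in the style of \textsc{Laver} \cite{La}.

\subsection{The forcing}

Let $T_n$ be the countable set of sequences
$t=\langle(x_i,y_i):i<l\rangle$ in $\cL\times\cL'$, with $l\le n$, such that
$\langle x_i\rangle_{i<l}$ and $\langle y_i\rangle_{i<l}$ satisfy the same
formulas of quantifier rank at most~$n-l$.
We call $n-l$ the \emph{reserve} of~$t$.
The empty sequence belongs to~$T_n$, and the terms of any $t\in T_n$ form a
finite partial isomorphism.
By the Ehrenfeucht--Fra\"\i ss\'e theorem, if $t$ has reserve at least~$2$,
$x\in\cL$ and $y\in\cL'$, then $t$ can be extended by two terms to a member
of $T_n$ that has $x$ in its domain and $y$ in its range.

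Over a model of $\mathrm{GCH}$ we define a finite support iteration
$\langle\PP_\alpha,\QQ_\alpha:\alpha<\omega_2\rangle$.
At odd stages we force with ccc posets of size at most~$\aleph_1$, listed by
the usual bookkeeping for~$\MA$.
At an even stage $\alpha$ the bookkeeping supplies $x_\alpha\in\cL^\omega$
and $y_\alpha\in(\cL')^\omega$ from the extension by~$\PP_\alpha$.
The poset $\QQ_\alpha$, also of size at most $\aleph_1$, will add
$p_\alpha\in\prod_nT_n$ such that
\begin{itemize}
\item[(i)] the reserve of $p_\alpha(n)$ tends to infinity;
\item[(ii)] for even $\beta<\alpha$, $p_\alpha(n)$ extends $p_\beta(n)$ for
            almost all~$n$;
\item[(iii)] $p_\alpha$ captures $x_\alpha$ and~$y_\alpha$.
\end{itemize}

Work in the extension by $\PP_\alpha$, with $\alpha$ even.
A \emph{promise} is a pair $(a,k)$, where $a$ is a finite set of even
ordinals below $\alpha$ and $k\in\omega$.
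It is \emph{sound at~$n$} if some $t\in T_n$ of reserve at least $k$ extends
$p_\beta(n)$ for all $\beta\in a$.
Such a $t$ \emph{keeps} the promise if, in addition, it has $x_\alpha(n)$ in
its domain and $y_\alpha(n)$ in its range.
By (i) and (ii) for the earlier stages, each promise is sound at almost
all~$n$. If $(a,k+2)$ is sound at $n$ then some member of $T_n$
keeps~$(a,k)$.

A condition in $\QQ_\alpha$ consists of a \emph{stem}
$s\in\prod_{n<m}T_n$, for some $m=|s|$, and an eventually constant sequence
of promises $\langle(a_n,k_n):n\ge m\rangle$ such that $(a_n,k_n+2)$ is sound
at $n$ for every $n\ge m$.
A condition with stem $s'$ and promises $(a_n',k_n')$ extends this one if
\begin{itemize}
\item $s'$ extends $s$, and $s'(n)$ keeps $(a_n,k_n)$ for $|s|\le n<|s'|$,
      and
\item $a_n'\supseteq a_n$ and $k_n'\ge k_n$ for $n\ge|s'|$.
\end{itemize}
We also add a greatest element. A condition whose promises are all equal to
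$(a,k)$ is written $(s,a,k)$.

\begin{lemma}\label{lem.dense}
Let $b$ be a finite set of even ordinals below $\alpha$ and let $M\ge2$.
Every condition in $\QQ_\alpha$ has an extension $(s,a,k)$ such that
$b\subseteq a$, $|s|\ge M$, $k\ge M$, and $(a,k+M)$ is sound at every
$n\ge|s|$.
\end{lemma}

\begin{proof}
Let $a=b\cup\bigcup_na_n$, and let $k\ge M$ bound all the~$k_n$.
Choose $m\ge M$, at least the length of the given stem, such that $(a,k+M)$
is sound at every $n\ge m$.
Extend the stem to length~$m$, keeping the given promises.
\end{proof}

Let $p_\alpha$ be the union of the stems of the conditions in the generic
filter. Its values keep all promises made by these conditions, so
(i)--(iii) follow from Lemma~\ref{lem.dense}.

\subsection{The chain condition}

\begin{lemma}\label{lem.normal}
Let $\delta$ be even. Every condition in $\PP_{\delta+1}$ has an extension
$r$ of the following form. The even ordinals in the support of $r$ are
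$\delta=\beta_0>\beta_1>\dots>\beta_l$, each $r(\beta_t)$ is the canonical
name of a triple $(s_t,a_t,k_t)$, and, writing $m_t=|s_t|$ and
$N_t=k_t+4t+4$, we have
\begin{enumerate}
\item $a_t\subseteq\{\beta_{t+1},\dots,\beta_l\}$ for $t\le l$;
\item $m_t\le m_{t+1}$, $k_t\le k_{t+1}$ and
      $a_t\setminus\{\beta_{t+1}\}\subseteq a_{t+1}$ for $t<l$;
\item $r\restr\beta_t$ forces that $(a_t,N_t)$ is sound at every $n\ge m_t$,
      for $t\le l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the coordinates in decreasing order, starting at~$\delta$.
At $\beta_t$ we apply Lemma~\ref{lem.dense}, with $M$ large enough for (2)
and (3) and with $b=a_{t-1}\setminus\{\beta_t\}$ (or $b=\emptyset$ if $t=0$).
We then strengthen the part of the condition below $\beta_t$ so that it
decides the resulting triple.
Let $\beta_{t+1}$ be the largest even ordinal below $\beta_t$ that belongs to
$a_t$ or to the current support, and stop if there is none.
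The process terminates because the $\beta_t$ decrease. At the end
$a_l=\emptyset$, and (1) follows from~(2).
\end{proof}

\begin{lemma}\label{lem.ccc}
Every $\PP_\alpha$, for $\alpha\le\omega_2$, is ccc.
\end{lemma}

\begin{proof}
By induction it suffices to show, for even $\delta$, that $\PP_{\delta+1}$
is ccc if $\PP_\delta$ is.
The poset $\QQ_0$ is countable.
If $\delta=\gamma+2$ then the conditions $(s,a,k)$ such that $\gamma\in a$
and $p_\gamma(n)$ extends $p_\beta(n)$ for all $\beta\in a$ and $n\ge|s|$ are
dense in~$\QQ_\delta$.
Two of these, $(s,a,k)$ and $(s,a',k)$, have the common extension
$(s,a\cup a',k)$, so $\QQ_\delta$ is ccc.

Let $\delta$ be a limit ordinal and let $r^i$, for $i<\omega_1$, be
conditions as in Lemma~\ref{lem.normal}, with ordinals $\beta^i_t$ and
sets~$a^i_t$.
After thinning out we may assume that $l$, the $s_t$, the $k_t$ and the sets
$\pi_t=\{t':\beta^i_{t'}\in a^i_t\}$ do not depend on~$i$, and that the
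supports form a $\Delta$-system.
Take an even $\eta<\delta$ above all members of the root other
than~$\delta$. We may also assume that
$h=\max\{t:\beta^i_t\ge\eta\}$ does not depend on~$i$.

\smallskip
We first amalgamate below~$\eta$.
As $a^i_h\subseteq\eta$, the statement forced in clause~(3) for $t=h$
concerns only the extension by~$\PP_\eta$, and so $r^i\restr\eta$ already
forces it. Hence $r^i\restr\eta$, followed by $(s_h,a^i_h,0)$, is a condition
in the ccc poset~$\PP_{\eta+1}$.
Two of these conditions are compatible, say those with indices $i\ne j$.
This gives an $r\in\PP_\eta$, below $r^i\restr\eta$ and $r^j\restr\eta$,
that forces the $p_\beta(n)$ with $\beta\in a^i_h\cup a^j_h$ to be pairwise
comparable for each $n\ge m_h$. By clause~(3) it follows that
\begin{equation}\label{eq.base}
r\text{ forces that }(a^i_h\cup a^j_h,N_h)\text{ is sound at every }n\ge m_h.
\end{equation}

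\smallskip
We now continue $r$ to a common extension $r'$ of $r^i$ and~$r^j$.
An odd ordinal between $\eta$ and $\delta$ is in at most one of the two
supports, and there we copy the given coordinate.
It remains to define $r'$ on $E=\{\beta^i_t,\beta^j_t:t\le h\}$.
For $n\ge m_0$ let $\tau=\tau(n)$ be the largest $t\le h$ with $m_t\le n$,
and put
\[
E_n=\{\beta^i_t,\beta^j_t:t\le\tau\}\qquad\text{and}\qquad
b_n=a^i_\tau\cup a^j_\tau .
\]
So $E_n$ consists of the members of $E$ whose stems do not determine the
value at~$n$.
If $\gamma$ is $\beta^i_t$ or $\beta^j_t$, with $t\le h$, then $r'(\gamma)$
has stem $s_t$, and its promise at $n\ge m_t$ is
\begin{equation}\label{eq.promise}
\bigl((b_n\cup E_n)\cap\gamma,\ N_{\tau(n)}-2|E_n\cap\gamma|-2\bigr).
\end{equation}
These promises are constant from $m_h$ on, and they are at least as strong as
the old ones. Indeed, suppose $\gamma=\beta^i_t$. By clause~(2) a member of
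$a^i_t$ lies in $E_n$ or in~$a^i_\tau$. And since $|E_n\cap\gamma|\le2\tau$,
the number in \eqref{eq.promise} is at least $k_\tau$, hence at least~$k_t$.
The same goes for~$j$.

\smallskip
We check by induction on $\gamma\in E$ that $r'\restr\gamma$ forces
$r'(\gamma)\in\QQ_\gamma$.
By the inductive hypothesis $r'\restr\gamma$ is a condition that extends
$r^i\restr\gamma$ and $r^j\restr\gamma$; we work in an extension by a generic
filter that contains it.
Fix $n$ with $\gamma\in E_n$ and let $\tau=\tau(n)$.
We must find a member of $T_n$, of reserve at least
$N_\tau-2|E_n\cap\gamma|$, that extends $p_\beta(n)$ for all
$\beta\in(b_n\cup E_n)\cap\gamma$.

Let $\gamma_0=\min E_n$. Let $w$ be a longest one among the $p_\beta(n)$ with
$\beta\in b_n\cap\gamma_0$, or the empty sequence if there are none.
We claim that $w$ has reserve at least $N_\tau$ and extends $p_\beta(n)$ for
every $\beta\in b_n\cap\gamma$.
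If $\tau=h$ then $b_n\subseteq\eta\le\gamma_0$ and the claim follows
from~\eqref{eq.base}.
If $\tau<h$ then $n<m_{t'}$ for all $t'>\tau$, so each $p_\beta(n)$ with
$\beta\in b_n\cap\gamma$ is one of the values $s_{t'}(n)$ with
$t'\in\pi_\tau$.
Now $\gamma_0$ is $\beta^i_\tau$ or $\beta^j_\tau$, so $b_n\cap\gamma_0$
contains $a^i_\tau$ or~$a^j_\tau$, and all these values already occur
below~$\gamma_0$. The claim then follows from clause~(3) for $t=\tau$.

If $\gamma=\gamma_0$ then $w$ is as required.
Otherwise let $\gamma'=\max(E_n\cap\gamma)$. The sequence $p_{\gamma'}(n)$
keeps the promise \eqref{eq.promise} made at~$\gamma'$.
So its reserve is at least $N_\tau-2|E_n\cap\gamma|$, and it extends both $w$
and every $p_\beta(n)$ with $\beta\in E_n\cap\gamma$.
By the claim it is as required.

Thus $r'$ is a condition, and it extends both $r^i$ and~$r^j$.
\end{proof}

By Lemma~\ref{lem.ccc} the bookkeeping can be carried out as usual.
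The final model satisfies $\MA+\cont=\aleph_2$, and in it every element of
$\cL^\omega\times(\cL')^\omega$ is $(x_\alpha,y_\alpha)$ for some
even~$\alpha$.
By (ii) and (iii) the $p_\alpha$ form a tower to which Lemma~\ref{lem.tower}
applies. So $X^*$ and $\HH^*$ are homeomorphic in this model, and
Theorem~\ref{thm.nonlc} is proved.

\medskip
We have not classified the spaces with remainder $\HH^*$ that are not locally
connected, and by Theorem~\ref{thm.nonlc} the values of $\dee$ and $\cont$
do not suffice for such a classification.
The bound on the weight might nevertheless hold in general.

\begin{question}
Let $X$ be $\sigma$-compact, with $X^*$ homeomorphic to~$\HH^*$.
Must some compact subset of $X$ have a complement of weight at
most~$\aleph_1$?
\end{question}

\end{document}
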